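\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Normal forms of integrable diffeomorphisms]{A short proof of the normal form theorem for completely integrable diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

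\begin{abstract}
We give a short, self-contained proof of the theorem of Jiang and Stolovitch on the formal normal form of a completely integrable family of commuting diffeomorphisms of $(\KK^n,0)$, $\KK=\CC$ or $\RR$. It uses linear algebra and the fact that the iterates of a map tangent to the identity depend polynomially on time. The two alternative hypotheses of the theorem enter only through a bound on the rank of one lattice.
\end{abstract}

\maketitle

\section{Introduction}

Near a fixed point, a formal change of coordinates removes all the non-resonant terms of a dynamical system. The remaining Poincar\'e--Dulac normal form can still be complicated. For an \emph{integrable} system, that is, one with enough symmetries and first integrals, one expects it to have a much more special shape.

For vector fields this is a well developed subject. Vey \cite{Vey} treated commuting Hamiltonians, Bogoyavlenskij \cite{Bog} formulated integrability without a symplectic structure, and Stolovitch \cite{Sto} and Zung \cite{Zung} proved normalization theorems in the non-Hamiltonian setting. Llibre, Pantazi and Walcher \cite{LPW} studied the normal forms which conserve all first integrals of their semi-simple linear part; see also \cite[Proposition 66]{RW}.

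In discrete time, Zhang \cite{Zhang} found the normal form of one diffeomorphism with $n-1$ first integrals and an eigenvalue off the unit circle. Jiang and Stolovitch \cite[Theorem 2.6]{JS} found the formal normal form of $p$ commuting diffeomorphisms with $n-p$ first integrals. Their proof is the only earlier one we know. Its main step shows that the monomial first integrals of the linear parts are conserved by the normal form. This is done with Ziglin's lemma, a determinant identity for the lowest order terms of the first integrals, and an induction on the degree. A division lemma is then proved case by case.

The purpose of this article is to give a simpler proof. We never pass to lowest order terms. A dimension count over the field of fractions of $\KK[[x]]$ shows that the differential of each such monomial is a combination of the differentials of the given first integrals. Differentiating the iterates with respect to time then shows that the monomial is conserved. The argument allows \emph{negative} exponents, and this makes the division lemma immediate.

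The tools are classical. Lemma \ref{lem:PD} is a version of the Jordan decomposition proof of the Poincar\'e--Dulac theorem \cite{Cha86}, \cite[Lemma 2.1]{JS}. It is arranged so as to give at the same time the known description of first integrals (\cite{Wal} for vector fields, \cite{Zhang,JS} for maps). The dimension count is modelled on the case of vector fields \cite{LPW,RW}. The interpolation of iterates in Lemma \ref{lem:iter} is the formal flow of a unipotent diffeomorphism \cite{Eca}, which is known to have the same first integrals as the diffeomorphism \cite[Section 2]{Rib}. Our contribution is to combine these tools and to apply them to Laurent monomials. No result of the cited papers is used in Sections \ref{sec:prelim} and \ref{sec:proof}.

We recall the setting of \cite{JS}. Let $\KK=\CC$ or $\RR$, and let
\[
\Phi_i(x)=A_ix+\textit{higher order terms},\qquad i=1,\dots,p,
\]
be pairwise commuting formal diffeomorphisms of $(\KK^n,0)$. A \emph{first integral} of $\Phi_i$ is a formal series $F$ with $F\circ\Phi_i=F$.

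\begin{definition}
Let $F_1,\dots,F_q$, $q=n-p$, be common first integrals of the $\Phi_i$. The system $(\Phi_1,\dots,\Phi_p,F_1,\dots,F_q)$ is \textbf{completely integrable} of type $(p,q)$ if the $A_i$ have linearly independent logarithms and
\[
dF_1\wedge\dots\wedge dF_q\neq0 .
\]
It is \textbf{non-degenerate} if the $A_i$ are diagonalizable over $\CC$ and have $q$ functionally independent homogeneous polynomials as common first integrals.
\end{definition}

In \cite{JS} the fixed point is also taken to be isolated and, over $\CC$, every choice of logarithms is required to be independent. We need neither restriction.

\section{Preliminaries and formal normal forms}\label{sec:prelim}

Let $R=\KK[[x_1,\dots,x_n]]$, with maximal ideal $\mm$ and field of fractions $L$. Formal diffeomorphisms act by composition on $R$, and hence on $L$. Assume that $A_i=\diag(\mu_{i1},\dots,\mu_{in})$. For $\gamma\in\ZZ^n$ put
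\[
x^\gamma=\prod_{k=1}^n x_k^{\gamma_k}\in L,\qquad
\mu^\gamma=\Big(\prod_{k=1}^n\mu_{1k}^{\gamma_k},\dots,\prod_{k=1}^n\mu_{pk}^{\gamma_k}\Big)\in\KK^p ,
\]
and define
\[
\Lambda=\{\gamma\in\ZZ^n:\ \mu^\gamma=(1,\dots,1)\},\qquad \Omega=\Lambda\cap\NN^n ,
\]
where $\NN=\{0,1,2,\dots\}$. Thus $\Lambda$ is the lattice of exponents of the Laurent monomials invariant under all the $A_i$. The standard basis of $\ZZ^n$ is denoted by $e_1,\dots,e_n$.

\begin{lemma}\label{lem:PD}
There are formal coordinates $y_m\in x_m+\mm^2$, $m=1,\dots,n$, such that
\begin{itemize}
\item[(a)] each $y_m\circ\Phi_i$ contains only monomials $y^\beta$ with $\beta-e_m\in\Lambda$;
\item[(b)] each common first integral of the $\Phi_i$ contains only monomials $y^\alpha$ with $\alpha\in\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The operators $T_if=f\circ\Phi_i$ commute. On the jet space $J_d=R/\mm^{d+1}$ they are triangular in the basis of monomials ordered by degree. Hence $J_d$ is the direct sum of their joint generalized eigenspaces $J_d(w)$, $w\in\KK^p$, and the truncations $J_{d+1}\to J_d$ respect these decompositions. Say that $f\in R$ has \emph{weight} $w$ if its $d$-jet lies in $J_d(w)$ for every $d$. If $f,g$ have weights $v,w$, then $fg$ has weight $(v_1w_1,\dots,v_pw_p)$, as one sees by iterating the identity
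\[
(T_i-v_iw_i)(fg)=(T_i-v_i)f\cdot T_ig+v_if\cdot(T_i-w_i)g .
\]

The components of $x_m$ in the spaces $J_d(\mu^{e_m})$ are the jets of a series $y_m$ of weight $\mu^{e_m}$. Since $T_ix_m=\mu_{im}x_m$ in $J_1$, we have $y_m\in x_m+\mm^2$. The monomials $y^\alpha$ of degree at most $d$ form a basis of $J_d$, and $y^\alpha$ has weight $\mu^\alpha$. Therefore a series of weight $w$ contains only monomials $y^\alpha$ with $\mu^\alpha=w$. Now $T_iy_m$ has weight $\mu^{e_m}$, and a common first integral has weight $(1,\dots,1)$.
\end{proof}

The theorem involves the following conditions on the linear parts.

\begin{definition}[\cite{JS}]
The family $\{A_i\}$ is \textbf{projectively hyperbolic} if the $p\times n$ matrix $(\ln|\mu_{ik}|)$ has rank $p$.

It is \textbf{infinitesimally integrable} if the $A_i$ are the time-one maps of commuting, linearly independent linear vector fields $X_i$, called generators, which annihilate the common first integrals of the $A_i$. The $X_i$ are semi-simple because the $A_i$ are. So they are simultaneously diagonalizable over $\CC$, and their eigenvalues form a $p\times n$ matrix $(\lambda_{ik})$ of rank $p$ with $e^{\lambda_{ik}}=\mu_{ik}$. The generators are \textbf{weakly non-resonant} if this matrix sends no vector of $\ZZ^n$ into $2\pi\sqrt{-1}\,\ZZ^p\setminus\{0\}$.
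\end{definition}

\begin{theorem}[Jiang--Stolovitch]\label{thm:main}
Consider a formal non-degenerate completely integrable system $(\Phi_1,\dots,\Phi_p,F_1,\dots,F_q)$ on $(\KK^n,0)$, with $A_i=\diag(\mu_{i1},\dots,\mu_{in})$. Suppose that $\{A_i\}$ is projectively hyperbolic, or that it is infinitesimally integrable with weakly non-resonant generators. Then one formal diffeomorphism tangent to the identity conjugates every $\Phi_i$ to a map
\begin{equation}\label{eq:nf}
\hat\Phi_i=\big(\mu_{i1}x_1(1+\hat\varphi_{i1}),\dots,\mu_{in}x_n(1+\hat\varphi_{in})\big),
\end{equation}
where the $\hat\varphi_{ik}\in\mm$ are common first integrals of $A_1,\dots,A_p$, and
\begin{equation}\label{eq:rel}
\prod_{k=1}^n(1+\hat\varphi_{ik})^{\gamma_k}=1
\end{equation}
for all $\gamma\in\Lambda$, in particular for all $\gamma\in\Omega$.
\end{theorem}

\section{Proof of the theorem}\label{sec:proof}

We pass to the coordinates of Lemma \ref{lem:PD}, call them $x$ again, and write $\Phi_i=(\phi_{i1},\dots,\phi_{in})$. This changes neither the $A_i$ nor the condition $dF_1\wedge\dots\wedge dF_q\ne0$. We show that the $\Phi_i$ now have the required form. The two alternative hypotheses are used only in the following lemma.

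\begin{lemma}\label{lem:rank}
The lattice $\Lambda$ has rank at most $q$.
\end{lemma}

\begin{proof}
The matrix $(\ln|\mu_{ik}|)$ annihilates $\Lambda$. The matrix $(\lambda_{ik})$ sends $\Lambda$ into $2\pi\sqrt{-1}\,\ZZ^p$, so it annihilates $\Lambda$ if the generators are weakly non-resonant. Under either hypothesis, $\Lambda$ lies in the kernel of a matrix of rank $p=n-q$.
\end{proof}

The next lemma holds for arbitrary series $F_1,\dots,F_q\in R$.

\begin{lemma}\label{lem:iter}
Let $U$ be a formal diffeomorphism tangent to the identity, with $F_j\circ U=F_j$ for all $j$. If $G\in L$ satisfies $dG=\sum_j a_j\,dF_j$ with $a_j\in L$, then $G\circ U=G$.
\end{lemma}

\begin{proof}
The operator $\Delta f=f\circ U-f$ maps $\mm^d$ into $\mm^{d+1}$. So we can define $u=(u_1,\dots,u_n)$ by
\[
u_m(t,x)=\sum_{k\geq0}\binom tk\Delta^kx_m\ \in\ \KK[t][[x]],
\]
and $u(t,0)=0$. For $t\in\NN$, the binomial formula for $(1+\Delta)^t$ shows that $u(t,\cdot)$ is the $t$-th iterate of $U$. The coefficients of $F_j(u)-F_j$ are therefore polynomials in $t$ which vanish on $\NN$. Hence $F_j(u)=F_j$.

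Regard $\KK[t][[x]]$ as a subring of $L[[t]]$. For $0\ne f\in R$, the series $f(u)=f+O(t)$ is invertible in $L[[t]]$. Thus $f\mapsto f(u)$ extends to a ring homomorphism $L\to L[[t]]$, and the chain rule extends with it, by the quotient rule. We get
\[
\partial_t\big(G(u)\big)=\sum_m\frac{\partial G}{\partial x_m}(u)\,\partial_tu_m=\sum_j a_j(u)\,\partial_t\big(F_j(u)\big)=0 ,
\]
so $G(u)=G$. If $G=P/Q$ with $P,Q\in R$, this reads $Q\cdot P(u)=P\cdot Q(u)$. This is an identity in $\KK[t][[x]]$, in which we may set $t=1$.
\end{proof}

\begin{proposition}\label{prop:mon}
For all $\gamma\in\Lambda$ and all $i$, we have $x^\gamma\circ\Phi_i=x^\gamma$ in $L$.
\end{proposition}

\begin{proof}
For $\alpha\in\ZZ^n$ we have $d(x^\alpha)=x^\alpha\theta_\alpha$, where $\theta_\alpha=\sum_k\alpha_k\,dx_k/x_k$ is additive in $\alpha$. Let $\omega_1,\dots,\omega_r$ be a basis of $\Lambda$, and let $W$ be the $L$-vector space spanned by $\theta_{\omega_1},\dots,\theta_{\omega_r}$. It contains $d(x^\gamma)$, and $\dim W\leq q$ by Lemma \ref{lem:rank}. By Lemma \ref{lem:PD}(b),
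\[
F_j=\sum_{\alpha\in\Omega}c_{j\alpha}x^\alpha,\qquad dF_j=\sum_{\alpha\in\Omega}c_{j\alpha}x^\alpha\theta_\alpha .
\]
Expanding each $\alpha$ in the basis $\omega_1,\dots,\omega_r$ shows that $dF_j\in W$. The $q$ forms $dF_j$ are linearly independent over $L$, so they span $W$. In particular $d(x^\gamma)$ is an $L$-linear combination of them.

Both $F_j$ and $x^\gamma$ are invariant under $A_i$. So the map $U=A_i^{-1}\circ\Phi_i$, which is tangent to the identity, preserves every $F_j$, and Lemma \ref{lem:iter} gives $x^\gamma\circ\Phi_i=x^\gamma\circ U=x^\gamma$.
\end{proof}

\begin{lemma}[Division]\label{lem:div}
The series $\phi_{im}$ is divisible by $x_m$.
\end{lemma}

\begin{proof}
Let $x^\beta$ be a monomial occurring in $\phi_{im}$. By Lemma \ref{lem:PD}(a), Proposition \ref{prop:mon} applies to $x^\beta/x_m$, and it gives
\[
x^\beta\,\phi_{im}=x_m\cdot(x^\beta\circ\Phi_i).
\]
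The monomial $x^{2\beta}$ occurs on the left, and the right side is divisible by $x_m$. Hence $\beta_m>0$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{thm:main}.}
By Lemma \ref{lem:div} we can write $\phi_{im}=\mu_{im}x_m(1+\hat\varphi_{im})$ with $\hat\varphi_{im}\in\mm$. By Lemma \ref{lem:PD}(a), all exponents occurring in $\hat\varphi_{im}$ lie in $\Lambda\cap\NN^n=\Omega$, so $\hat\varphi_{im}$ is a common first integral of $A_1,\dots,A_p$. For $\gamma\in\Lambda$, dividing $x^\gamma\circ\Phi_i=x^\gamma$ by $x^\gamma$ gives \eqref{eq:rel}. \qed

\medskip

The proof applies to any finite commuting family with diagonal linear parts and $q$ independent common first integrals, as long as $\rank\Lambda\leq q$. This inequality cannot be dropped.

\begin{example}
The map $\Phi(x_1,x_2)=(-x_1,-x_2+x_1^3)$ has the first integral $x_1^2$. Here $q=1$ and $\rank\Lambda=2$. As $(2,0),(0,2)\in\Omega$, a normal form \eqref{eq:nf} satisfying \eqref{eq:rel} would be $-\mathrm{Id}$. But $\Phi\circ\Phi=(x_1,x_2-2x_1^3)$ is not the identity.
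\end{example}

\begin{remark}
If the $\Phi_i$ already commute with all the $A_j$, then no change of coordinates is needed. Indeed, the span in $J_d$ of the $x^\alpha$ with $\mu^\alpha=w$ is then stable under $T_i$, which is triangular on it with diagonal entries $w_i$. Hence $y=x$ in Lemma \ref{lem:PD}. So \emph{every} Poincar\'e--Dulac normal form of the system satisfies \eqref{eq:nf} and \eqref{eq:rel}, as in \cite{JS}.
\end{remark}

\begin{remark}
When $\rank\Lambda\le q$, the semi-simplicity of the $A_i$ is automatic. To see this, work over $\CC$, in linear coordinates in which the semi-simple parts of the $A_i$ are $D_i=\diag(\mu_{i1},\dots,\mu_{in})$. Lemma \ref{lem:PD} still holds, since $x_m\in J_1(\mu^{e_m})$. Lemma \ref{lem:iter} holds for any $U$ with unipotent linear part, since $\Delta$ is then nilpotent on each $J_d$. So Proposition \ref{prop:mon}, with $U=D_i^{-1}\circ\Phi_i$, and Lemma \ref{lem:div} remain valid. The latter says that $A_i$ is diagonal. For one diffeomorphism, compare \cite[Lemma 2.5]{Zhang}.
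\end{remark}

\section{Analytic and smooth cases}

In \cite[Section 4]{JS}, analytic and smooth normal forms are deduced from the formal one. The deductions use a theorem of Gong and Stolovitch \cite{GS} for families of Poincar\'e type, and a theorem of Chaperon \cite{Cha13} for weakly hyperbolic families. We do not change or repeat them. From the formal theory they need Theorem \ref{thm:main} and the fact that $\Omega$ generates a lattice of rank exactly $q$. This fact also follows from the proof of Proposition \ref{prop:mon}, because the $q$ independent forms $dF_j$ lie in the $L$-span of the $\theta_\alpha$, $\alpha\in\Omega$. For smooth germs, Theorem \ref{thm:main} is applied to Taylor series, so it is the Taylor series of the $F_j$ which must be independent.

\section{Real case}

Sections \ref{sec:prelim} and \ref{sec:proof} cover real systems whose linear parts are diagonal over $\RR$. Suppose now that the real matrices $A_i$ are diagonalizable only over $\CC$. For $f\in\CC[[x]]$, let $\bar f$ be the series with conjugate coefficients. After a real linear change of coordinates, the $A_i$ are diagonal in the complex coordinates
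\[
z_{2j-1}=x_{2j-1}+\sqrt{-1}\,x_{2j},\quad z_{2j}=\bar z_{2j-1}\quad(j\leq l),\qquad z_m=x_m\quad(m>2l),
\]
for some $l$. We recover \cite[Theorem 5.2]{JS}.

\begin{corollary}
Let a real formal non-degenerate completely integrable system satisfy one of the two alternative hypotheses of Theorem \ref{thm:main}. Then a real formal diffeomorphism tangent to the identity conjugates the $\Phi_i$ to real maps which, written in the coordinates $z$, satisfy \eqref{eq:nf} and \eqref{eq:rel}.
\end{corollary}

\begin{proof}
Apply the proof of Theorem \ref{thm:main} over $\CC$, starting from the coordinates $z$. Since the $\Phi_i$ are real, $f\mapsto\bar f$ commutes with the $T_i$, and so maps $J_d(w)$ onto $J_d(\bar w)$. Hence the coordinates constructed in Lemma \ref{lem:PD} satisfy $y_{2j}=\bar y_{2j-1}$ for $j\leq l$ and $y_m=\bar y_m$ for $m>2l$. The required real diffeomorphism is
\[
(\operatorname{Re}y_1,\operatorname{Im}y_1,\dots,\operatorname{Re}y_{2l-1},\operatorname{Im}y_{2l-1},y_{2l+1},\dots,y_n).\qedhere
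\]
\end{proof}

\end{document}
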